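\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\orb}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\bc}{\mathbf c}
\newcommand{\hW}{\widehat W}
\newcommand{\dS}{d_{\mathrm S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\WF}{\operatorname{WF}}
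\newcommand{\AZ}{\operatorname{AZ}}
\newcommand{\orbit}{\operatorname{orb}}
\newcommand{\spc}{\mathrm{sp}}

\title[Duality and wavefront sets for covering groups]{An order-reversing duality for covering groups and the wavefront sets of genuine representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the $K$-types of a Brylinski--Deligne covering group by means of two nilpotent orbits, one on each side of Langlands duality, as Achar did for linear groups. We show that covering Barbasch--Vogan duality is the Galois connection determined by this comparison. We deduce the upper bound on wavefront sets conjectured by Gao, Liu, Lo and Shahidi, for every genuine irreducible representation with a vector fixed by the pro-$p$ Iwahori subgroup. We also show that the bound is attained for every unramified tempered parameter, apart from three families in types $E_7$ and $E_8$ that we leave undecided.
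\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field, with ring of integers $\mathfrak o$ and residue field $\Fq$, and let $\mathbf G$ be a split connected reductive group over $F$. The \emph{geometric wavefront set} $\WF(\pi)$ of an irreducible representation $\pi$ consists of the maximal geometric nilpotent orbits that contribute to its local character expansion. Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS} conjectured that the wavefront set of the Aubert--Zelevinsky dual $\AZ(\pi)$ is bounded by the Barbasch--Vogan dual of the nilpotent part of the Langlands parameter of $\pi$. Much is known about this; see \cite{CMO} for unipotent representations and \cite{AC} for classical groups.

Now let $\overline G$ be an $n$-fold Brylinski--Deligne cover of $\mathbf G(F)$ \cite{BD}, attached to a quadratic form $Q$ on the cocharacter lattice. We assume throughout that $F$ contains the $n$-th roots of unity, that the cover is split over $\mathbf G(\mathfrak o)$, and that $p$ is prime to $n$ and large enough for the results of \cite{KOW} and \cite{L-supp} to apply. Let $\g$ and $\g^\sharp$ be the complex semisimple Lie algebras attached to $\mathbf G$ and to the dual group of $\overline G$. Let $\N$ and $\N^\sharp$ be their sets of nilpotent orbits, with the closure order. Genuine representations of $\overline G$ tend to be larger than representations of linear groups, and the bound above fails for them. Gao, Liu, Lo and Shahidi \cite{GLLS} introduced a \emph{covering duality} $d\colon\N^\sharp\to\N$, which depends on $n$ and $Q$, and proposed the following replacement. Here $\orb_\pi\in\N^\sharp$ is the nilpotent part of the parameter of $\pi$.

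\begin{conj}[\cite{GLLS}]
\leavevmode
\begin{enumerate}
\item[(i)] For every genuine irreducible $\pi$, each orbit in $\WF(\AZ(\pi))$ is at most $d(\orb_\pi)$.
\item[(ii)] Every nonempty tempered $L$-packet contains a $\pi$ with $\WF(\AZ(\pi))=\{d(\orb_\pi)\}$.
\end{enumerate}
\end{conj}

Parameters for covers are hypothetical in general, but in the principal series Hecke algebras supply them. Karasiewicz, Okada and Wang \cite{KOW} computed the wavefront sets of theta representations, the case in which $\orb_\pi$ is regular. Part (i) is proved in \cite{GLLS} for Kazhdan--Patterson covers of $GL_r$, under a working hypothesis on parameters. The closest work to ours is that of Gao and Wang \cite{GW}. They prove (i) for Iwahori-spherical representations with positive real Satake parameter, and obtain equality in type $A$ and in some further cases.

Our approach comes from Achar \cite{Ac}. Sommers \cite{S-dual} assigned to a nilpotent orbit $\orb$, together with a conjugacy class $C$ in its component group, an orbit $\dS(\orb,C)$ of the dual Lie algebra. Achar's idea was to order the pairs $(\orb,C)$ by $\orb$ and $\dS(\orb,C)$ simultaneously, and to characterize duality through that order. Two of his axioms ask that a duality reverse the order and that its square be increasing.

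For a cover, we replace the pairs by \emph{labels} $\bx$, each consisting of a point of the apartment and a representation of a finite reflection group fixing that point. A label has an orbit $\orbit(\bx)\in\N$ and a Sommers dual $\dS(\bx)\in\N^\sharp$. The first orbit is what a $K$-type contributes to the wavefront set, and the second is what the Langlands parameter controls. The definition of $d$ also makes sense in the opposite direction, giving $d^\sharp\colon\N\to\N^\sharp$.

\begin{mainthm}\label{thm:dual}
For $\orb'\in\N^\sharp$, the orbit $d(\orb')$ is the unique largest element of $\{\orbit(\bx)\mid \dS(\bx)\ge\orb'\}$. For $\orb\in\N$, we have
\[
\orb\le d(\orb')\qquad\text{if and only if}\qquad \orb'\le d^\sharp(\orb).
\]
\end{mainthm}

In particular, $d$ and $d^\sharp$ satisfy the two axioms just mentioned. That $d$ reverses the order was verified type by type in \cite{GLLS}; our proof is uniform. The main result of the paper is the following.

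\begin{mainthm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Part (i) of the conjecture holds for every genuine irreducible representation with a nonzero vector fixed by the pro-$p$ Iwahori subgroup.
\item[(b)] Part (ii) holds for every unramified tempered parameter that is not exceptional, and $\pi$ may be taken Iwahori-spherical.
\end{enumerate}
\end{mainthm}

Part (a) covers all subquotients of tamely ramified principal series, with no condition on the type of $\mathbf G$ or on the Satake parameter. The orbit $\orb_\pi$ of such a representation is recalled in Section~\ref{ss:wf}. The exceptional parameters are listed in Definition~\ref{def:exc}. They form three families, and occur only when $\g$ has a factor of type $E_7$ or $E_8$. We do not prove (ii) for them, nor for ramified parameters.

The proofs turn on one explicit function $\Theta$ on the apartment, built from the neutral element of $\orb'$. Its Taylor coefficients can be studied from both sides of the duality. From the side of $\g$, those belonging to orbits outside the closure of $d(\orb')$ vanish. From the side of $\g^\sharp$, certain sums of values of $\Theta$ are quantum dimensions of tilting modules, hence nonnegative. This forces a nonzero Taylor coefficient for each label with $\dS(\bx)\ge\orb'$.

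Section~\ref{sect:formal} defines labels and reduces Theorem~\ref{thm:dual} to one inequality. Section~\ref{sect:prelim} assembles the facts about cells and Springer fibers that we use, and may be consulted as needed. The function $\Theta$ is constructed in Section~\ref{sect:constr}, and both theorems are proved in Section~\ref{sect:proofs}. Section~\ref{sect:explicit} contains the one case-by-case verification in the paper, which is needed only for Theorem~\ref{thm:main}(b), along with two examples. Section~\ref{sect:comments} describes what remains open.

\section{Formal properties of duality}\label{sect:formal}

Let $V$ be the real span of the coroots of $\mathbf G$, let $\Phi\subset V^*$ be the root system, and let $W$ be the Weyl group. Put
\[
n_\alpha=n/\gcd(n,Q(\alpha^\vee)),\qquad \alpha^\sharp=n_\alpha\alpha^\vee .
\]
The $\alpha^\sharp$ form the root system $\Phi^\sharp\subset V$ of $\g^\sharp$. The coroot of $\alpha^\sharp$ is $\alpha/n_\alpha$, so the same recipe, with the same integers, leads from $\Phi^\sharp$ back to $\Phi$. Thus each definition and statement about $(\Phi,V)$ has a \emph{mirror image} about $(\Phi^\sharp,V^*)$. We write $G$ and $G^\sharp$ for the adjoint groups of $\g$ and $\g^\sharp$.

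All our constructions respect products, so we may take $\Phi$ irreducible. Only the class of $Q$ modulo $n$ will matter, so we may also take $Q$ positive. Let $N$ be the least common multiple of the $n_\alpha$. The bilinear form of $Q/n$ gives a symmetric $W$-equivariant map $\beta\colon V\to V^*$, with $\beta(\alpha^\sharp)=m_\alpha\alpha$ for integers $m_\alpha$ prime to $N$. Choose a common multiple $c$ of the $m_\alpha$ with $c\equiv1\pmod N$, and put $\beta^\sharp=c\beta^{-1}$. For $x\in V$ and $\sigma\in V^*$ we then have
\begin{equation}\label{eq:beta}
\alpha^\sharp(\beta x)=m_\alpha\,\alpha(x),\qquad \alpha(\beta^\sharp\sigma)=(c/m_\alpha)\,\alpha^\sharp(\sigma).
\end{equation}

The affine Weyl group $\hW=W\ltimes\Z\Phi^\sharp$ acts on $V$, with walls $\alpha(x)\in n_\alpha\Z$. For $x\in V$, let $\Phi_x=\{\alpha\mid\alpha(x)\in\Z\}$, and let $\g_x$ and $W_x$ be the corresponding subalgebra and Weyl group. Let $W_{(x)}$ be the stabilizer of $x$ in $\hW$. Taking linear parts identifies it with the subgroup of $W_x$ generated by the reflections with $\alpha(x)\in n_\alpha\Z$. The mirror images, for $\sigma\in V^*$, are $\Phi_\sigma=\{\alpha\mid\alpha^\sharp(\sigma)\in\Z\}$, $\g^\sharp_\sigma$, $W_\sigma$, and $W_{(\sigma)}\subset W\ltimes\Z\Phi$.

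We identify a nilpotent orbit with its Springer representation for the trivial local system, the regular orbit corresponding to the trivial representation. If $E$ is an irreducible representation of a Weyl group, we write $E_\spc$ and $E^\dagger$ for the special representations in the families of $E$ and $E\otimes\sgn$. Truncated induction is denoted by $j$. If $W'$ is the stabilizer of a point of $V^*$ in $W\ltimes\Z\Phi$, then $j_{W'}^W$ takes special representations to orbits in $\g$ \cite[13.3]{L-book}.

\begin{defn}
A \emph{label} is a pair $\bx=(x,E)$, where $x\in V$ and $E$ is an irreducible representation of $W_{(x)}$. We put
\[
\orbit(\bx)=G\cdot j_{W_{(x)}}^{W_x}E_\spc\in\N,\qquad
\dS(\bx)=j_{W_{(x)}}^{W}E^\dagger\in\N^\sharp .
\]
We write $\bx\le\bx'$ if $\orbit(\bx)\le\orbit(\bx')$ and $\dS(\bx)\ge\dS(\bx')$.
\end{defn}

The first formula makes sense because, by \eqref{eq:beta}, $W_{(x)}$ is the stabilizer of $\beta x$ in $W_x\ltimes\Z\Phi_x$. When $n=1$, the map $\dS$ is that of Sommers, and the quotient of this preorder is Achar's partially ordered set.

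Let $\orb\in\N$ have neutral element $h\in V$, and let $W_0$ be the stabilizer of $h$ in $W$. The \emph{Dynkin label} of $\orb$ is
\[
\bx_\orb=\bigl(h/2,\ j_{W_0}^{W_{(h/2)}}\sgn\bigr).
\]
The orbit $\orb$ meets $\g_{h/2}$ in the Richardson orbit attached to $W_0$, so $\orbit(\bx_\orb)=\orb$. We define $d^\sharp(\orb)=\dS(\bx_\orb)$, and we let $d$ be the mirror image of $d^\sharp$. If $\orb'$ has neutral element $h'$, then $d(\orb')$ is the dense orbit in the associated variety of the maximal ideal of $U(\g)$ with infinitesimal character $h'/2$; see \cite{J,BV}. This is the definition used in \cite{GLLS}.

For the rest of this section we take the next statement, and its mirror image, for granted. It is proved in Section~\ref{ss:ineq}.

\begin{prop}\label{prop:key}
If $\dS(\bx)\ge\orb'$, then $\orbit(\bx)\le d(\orb')$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Applied to $\bx_\orb$, the proposition says that $\orb'\le d^\sharp(\orb)$ implies $\orb\le d(\orb')$. Its mirror image gives the converse. Now take $\orb=d(\orb')$. Then $\dS(\bx_\orb)=d^\sharp(\orb)\ge\orb'$ and $\orbit(\bx_\orb)=d(\orb')$, so the bound in the proposition is attained.
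\end{proof}

\begin{cor}\label{cor:formal}
The maps $d$ and $d^\sharp$ are order-reversing, both of their composites are increasing, and $d\,d^\sharp d=d$. Every label satisfies $\dS(\bx)\le d^\sharp(\orbit(\bx))$. Thus $\bx_\orb$ is a least label among those with $\orbit(\bx)=\orb$.
\end{cor}

\begin{proof}
The first sentence holds for any Galois connection. For the second, take $\orb'=\dS(\bx)$ in Proposition~\ref{prop:key} and apply Theorem~\ref{thm:dual}.
\end{proof}

The last assertion is the counterpart of Achar's observation that $(\orb,1)\le(\orb,C)$.

\section{Cells, orbits, and Springer fibers}\label{sect:prelim}

\subsection{Cells}

Let $A\subset V$ be the open fundamental alcove of $\hW$. For $z\in\hW$, let $C_z=\sum_wP_{w,z}(1)\,w$ be the Kazhdan--Lusztig basis element, and write $w=\sum_z q_z(w)C_z$. The structure constants of this basis are nonnegative. Hence $z\le_{LR}z'$ if and only if $C_z$ occurs in $aC_{z'}a'$, for some products $a,a'$ of elements $C_s$ with $s$ simple.

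Lusztig \cite{L-cells} attaches to each $z$ an orbit $\orb_z\in\N^\sharp$, and $z\le_{LR}z'$ if and only if $\orb_z\le\orb_{z'}$ \cite[Theorem 4]{B-cone}. For a closed union of orbits $Z$, let $H_Z\subset\C\hW$ be the two-sided ideal spanned by the $C_z$ with $\orb_z\subset Z$.

Suppose that $x\in\overline A$, so that $W_{(x)}$ is a standard parabolic subgroup. An irreducible representation $E$ of $W_{(x)}$ belongs to a two-sided cell $\bc_E$ of $W_{(x)}$, with the trivial representation belonging to the lowest cell. The $E$-isotypic block of $\C W_{(x)}$ lies in the span of the $C_z$ with $z\le_{LR}\bc_E$. By \cite[IV, \S6]{L-cells},
\begin{equation}\label{eq:cell}
\orb_z=\dS(x,E)\qquad\text{for }z\in\bc_E .
\end{equation}
Conjugating $x$ into $\overline A$, we obtain for every label $(x,E)$:
\begin{equation}\label{eq:block}
\text{the $E$-isotypic block of $\C W_{(x)}$ lies in $H_Z$, where $Z=\overline{\dS(x,E)}$.}
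\end{equation}
The operation $\dagger$ reverses the order on cells. So if $W'$ is a point stabilizer in $W_x\ltimes\Z\Phi_x$, then \eqref{eq:cell} for that affine Weyl group gives
\begin{equation}\label{eq:mono}
\bc_{E'}\le_{LR}\bc_E\quad\Longrightarrow\quad j_{W'}^{W_x}E_\spc\le j_{W'}^{W_x}E'_\spc .
\end{equation}

Let $E$ be special, and let $b$ be the lowest degree in which it occurs in the symmetric algebra $S(V)$. It occurs there just once, and we call this copy $E^{\mathrm{low}}$. Its elements are harmonic. We use an invariant inner product to regard them both as polynomials and as differential operators. We need the following property of Joseph's Goldie rank polynomials \cite{J,BV}. Put the origin at $x\in\overline A$, and let $\rho$ lie in the open chamber of $W_{(x)}$ containing $A$. For $z\in\bc_E$,
\begin{equation}\label{eq:goldie}
\eta\mapsto\sum_{w\in W_{(x)}}q_z(w)\langle w\eta,\rho\rangle^b\quad\text{is a nonzero element of $E^{\mathrm{low}}$, nonnegative on that chamber.}
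\end{equation}

\subsection{Supports}

For $\lambda\in V$, let $e^\lambda$ denote the function $\sigma\mapsto e^{2\pi i\langle\lambda,\sigma\rangle}$ on $V^*$, and similarly in the mirror image. Define a linear map $a\mapsto\bar a$ from $\C\hW$ onto $\C[\Z\Phi^\sharp]$ by sending $wt_\lambda$ to $\sgn(w)e^\lambda$, where $w\in W$ and $t_\lambda$ is a translation. This is the projection to the antispherical module. Let $\I_Z$ be the image of $H_Z$. It is a $W$-stable ideal.

The algebra $\C\hW$ is the complexified $G^\sharp$-equivariant $K$-group of the Steinberg variety, and $\C[\Z\Phi^\sharp]$ is that of the Springer resolution, with line bundles corresponding to exponentials.

\begin{thm}[Bezrukavnikov {\cite[Theorem 55]{B-two}}]\label{thm:bez}
The ideal $H_Z$ is spanned by the classes of the equivariant coherent sheaves supported over $Z$.
\end{thm}

The same statement follows for $\I_Z$ and the Springer resolution. For one inclusion, convolve with the structure sheaf; for the other, push a sheaf forward along the diagonal.

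In the mirror image, a closed union $Z$ of orbits in $\g$ gives an ideal $\I_Z\subset\C[\Z\Phi]$ of functions on $V$. Let $\J_Z$ be the ideal that it generates in $C^\infty(V)$. It is stable under $W\ltimes\Z\Phi^\vee$.

\begin{lem}\label{lem:jets}
Let $x\in V$, and let $e\in\g_x$ be nilpotent with $e\notin Z$. Let $R\in S(V)$ lie in the lowest-degree copy of the Springer representation of $W_x$ attached to $e$. Then $R(\partial)f(x)=0$ for all $f\in\J_Z$.
\end{lem}

\begin{proof}
Let $\B_e^x$ be the Springer fiber of $e$ in $\g_x$. It embeds in the Springer resolution for $\g$, and $t=\exp(2\pi ix)$ fixes it pointwise. A sheaf supported over $Z$ restricts to zero on it. Taking the trace of $t$ and the Chern character, we find for any $\sum a_\lambda e^\lambda\in\I_Z$ that
\[
\sum a_\lambda\,e^{2\pi i\lambda(x)}\exp(c_1(\lambda))=0\quad\text{in }H^*(\B_e^x).
\]
So the Taylor series at $x$ of an element of $\I_Z$ lies in the kernel of the graded ring homomorphism from power series on $V$ to $H^*(\B_e^x)$. The same then holds for $\J_Z$. The polynomials $R$ are the images of the top homology classes of $\B^x_e$ \cite{Ho}, so they annihilate that kernel.
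\end{proof}

For $\tau\in V^*$ and a nilpotent $e\in\g^\sharp_\tau$, with Springer fiber $\B_e^\tau$ in $\g^\sharp_\tau$, put
\[
M(\tau,e)=\sgn\otimes\Ind_{W_\tau\ltimes\Z\Phi^\sharp}^{\hW}H_*(\B_e^\tau),
\]
where $t_\lambda$ acts on $H_*(\B^\tau_e)$ by the scalar $e^\lambda(\tau)$.

\begin{lem}\label{lem:std}
If $E$ occurs in the restriction of $M(\tau,e)$ to $W_{(x)}$, then $\dS(x,E)\ge G^\sharp\cdot e$.
\end{lem}

\begin{proof}
The module $M(\tau,e)$ has the same composition factors as the convolution module given by the $K$-group of the fixed points of $\exp(2\pi i\tau)$ on the Springer fiber of $e$ \cite{Ka,Re}. By Theorem~\ref{thm:bez}, that module is killed by $H_Z$ whenever $e\notin Z$. Now use \eqref{eq:block}.
\end{proof}

\section{Construction of a positive function}\label{sect:constr}

Fix $\orb'\in\N^\sharp$ with dominant neutral element $h'$, and put $\sigma=h'/2\in V^*$. Let $\Phi_0^+$ be the set of positive roots with $\alpha^\sharp(\sigma)=0$, let $W_0$ be its Weyl group, and put $D=\prod_{\alpha\in\Phi_0^+}\alpha$. Define a function on $V$ by
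\begin{equation}\label{eq:theta}
\Theta(\eta)=i^{\,|\Phi_0^+|-|\Phi^+|}\sum_{w\in W}\sgn(w)\,D(w\eta)\,e^{2\pi i\langle w\eta,\sigma\rangle}.
\end{equation}
Up to a constant, this is the product of the positive roots times Harish-Chandra's Fourier transform of the compact orbit of $\sigma$. The polynomial $D$ is harmonic and is constant in the direction of $\sigma$, so $\Theta$ is an eigenfunction of the Laplacian.

For a function $f$ on $V$ and an element $a=\sum a_gg$ of $\C\hW$, we write $f(a\eta)=\sum a_gf(g\eta)$. Put $\Alt=\sum_{w\in W}\sgn(w)w$, and regard $D$ as a differential operator on $V^*$. Then
\begin{equation}\label{eq:theta-alt}
\Theta(a\eta)=(2\pi)^{-|\Phi_0^+|}\,i^{-|\Phi^+|}\,\bigl(D(\partial)\Alt(\bar a\,e^\eta)\bigr)(\sigma).
\end{equation}

The idea of restricting tilting modules to a subgroup $SL_2$, used in the next proof, is familiar from modular representation theory; see \cite{Se}.

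\begin{lem}\label{lem:pos}
We have $\Theta(C_z\eta)\ge0$ for all $z\in\hW$ and $\eta\in A$.
\end{lem}

\begin{proof}
If $z$ is not minimal in $Wz$, then $\bar C_z=0$. So assume that it is minimal. Let $\ell$ be a large prime, and let $G_\ell$ be the simply connected group in characteristic $\ell$ with root system $\Phi^\sharp$. Write $\rho^\sharp$ for half the sum of its positive roots. By continuity, we may assume that $\ell\eta$ is a weight of $G_\ell$.

Let $T$ be the indecomposable tilting module of highest weight $\ell\,z(\eta)-\rho^\sharp$. Its Weyl multiplicities are the values at $1$ of antispherical $\ell$-Kazhdan--Lusztig polynomials \cite{AMRW}. For fixed $z$ and large $\ell$, these agree with the ordinary ones. Weyl's formula therefore gives
\[
\Alt(\bar C_z\,e^\eta)(\tau)=\operatorname{ch}T\bigl(\exp(2\pi i\tau/\ell)\bigr)\prod_{\alpha>0}2i\sin\bigl(\pi\alpha^\sharp(\tau)/\ell\bigr).
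\]
Apply $D(\partial)$ at $\tau=\sigma$. The product vanishes there to order $|\Phi_0^+|$, so all the derivatives must fall on it. By \eqref{eq:theta-alt}, $\Theta(C_z\eta)$ is a positive multiple of $\operatorname{ch}T(\exp(\pi ih'/\ell))$.

For large $\ell$ there is a homomorphism $SL_2\to G_\ell$ with cocharacter $h'$. Moreover, the $h'$-weights of the fundamental tilting modules are less than $\ell$, so these restrict to tilting modules for $SL_2$. Since $T$ is a summand of a tensor product of fundamental tilting modules, its restriction is tilting too. Finally, the indecomposable tilting $SL_2$-module of highest weight $m$ has character value
\[
\sin\bigl((m+1)\pi/\ell\bigr)\big/\sin(\pi/\ell)>0
\]
at $e^{\pi i/\ell}$ if $m\le\ell-2$, and character value $0$ otherwise.
\end{proof}

\begin{lem}\label{lem:nonzero}
There is a $z_0$ with $\orb_{z_0}\le\orb'$ such that $\Theta(C_{z_0}\eta)$ is not identically zero.
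\end{lem}

\begin{proof}
Put $\Pi=\prod(1-e^{\alpha^\sharp})$, the product being over the positive roots with $\alpha^\sharp(h')\le1$. Up to a unit and the action of $W$, this is the Koszul class of the subbundle of the Springer resolution whose fiber is $\bigoplus_{k\ge2}\g^\sharp(k)$, for the grading by $h'$. That subbundle maps onto $\overline{\orb'}$. By Theorem~\ref{thm:bez}, $\Pi=\bar a$ for some $a\in H_{\overline{\orb'}}$.

Near $\sigma$, the function $\Pi$ is a unit times $\prod_{\Phi_0^+}\alpha^\sharp$. Hence the terms with $w\in W_0$ in \eqref{eq:theta-alt} add up to a nonzero constant times $e^{2\pi i\langle\eta,\sigma\rangle}$. The other terms are polynomial multiples of other exponentials in $\eta$. So $\Theta(a\eta)$ is not identically zero.
\end{proof}

\begin{prop}\label{prop:jet}
Let $(x,E)$ be a label with $\dS(x,E)\ge\orb'$. There exist $g\in\hW$, a special representation $E'$ of $W_{(x)}$ with $\bc_{E'}\le_{LR}\bc_E$, and $R\in(E')^{\mathrm{low}}$, such that $R(\partial)(\Theta\circ g)(x)\ne0$.
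\end{prop}

\begin{proof}
We may assume that $x\in\overline A$. Let $z\in\bc_E$. By \eqref{eq:cell}, the element $z_0$ of Lemma~\ref{lem:nonzero} satisfies $z_0\le_{LR}z$. So $C_{z_0}$ occurs in $aC_za'$, for some products $a,a'$ of elements $C_s$. Put $\Psi(\eta)=\Theta(a\eta)$. By Lemma~\ref{lem:pos},
\[
\Psi(C_v\eta)\ge0\quad\text{for all }v,\qquad \Psi(C_za'\eta)\ge\Theta(C_{z_0}\eta)\qquad(\eta\in A).
\]
All these functions are real analytic, so $\Psi(C_z\eta)$ is not identically zero.

Among the cells $\bc'\le_{LR}\bc_E$ of $W_{(x)}$ that contain some $v$ with $\Psi(C_v\eta)\not\equiv0$, choose a minimal one. Let $E'$ be its special representation, with lowest degree $b$. Put the origin at $x$, and let $R$ be the $E'$-isotypic component of $\langle\,\cdot\,,\rho\rangle^b$. Expanding in the Kazhdan--Lusztig basis of $W_{(x)}$, we have
\[
\sum_{w\in W_{(x)}}R(w\eta)\,w=\sum_{v\in W_{(x)}}R_v(\eta)\,C_v,\qquad R_v(\eta)=\sum_wq_v(w)R(w\eta).
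\]
The left side lies in the $E'$-isotypic block, so $R_v=0$ unless $v\le_{LR}\bc'$. If $v<_{LR}\bc'$, then $\Psi(C_v\eta)\equiv0$ by minimality. If $v\in\bc'$, then $R_v$ is the $E'$-isotypic component of the polynomial \eqref{eq:goldie}, hence equal to it. For a small ball $B$ centered at $x$, it follows that
\[
\int_B\Psi R=\sum_{v\in\bc'}\int_{B\cap A}R_v(\eta)\,\Psi(C_v\eta)\,d\eta>0 .
\]

Since $R$ is harmonic and homogeneous, Pizzetti's mean value formula expresses $\int_B\Psi R$ as a series in the numbers $\Delta^kR(\partial)\Psi(x)$, $k\ge0$. Since $\Psi$ is an eigenfunction of $\Delta$, we conclude that $R(\partial)\Psi(x)\ne0$. Finally, $\Psi$ is a linear combination of functions $\Theta\circ g$.
\end{proof}

\section{Proofs of the main theorems}\label{sect:proofs}

\subsection{The basic inequality}\label{ss:ineq}

We now look at $\Theta$ from the other side. The following lemma is stated so that it also applies in the ramified case.

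\begin{lem}\label{lem:ideal}
Let $\sigma\in V^*$, let $\Gamma\subset W_{(\sigma)}$ be a subgroup with a character $\psi$, and let $D$ be a polynomial on $V$. Let $U$ be the span of $\Gamma D$. Suppose that $\dS(\sigma,E_1)\subset Z$ for every irreducible constituent $E_1$ of $\Ind_\Gamma^{W_{(\sigma)}}(U\otimes\psi)$. Then for any $x_0\in V$, the function
\[
\eta\mapsto\sum_{v\in\Gamma}\sgn(v)\,\psi(v)\,(vD)(\eta-x_0)\,e^{2\pi i\langle\eta,v\sigma\rangle}
\]
lies in $\J_Z$. Here $v$ acts through its linear part.
\end{lem}

\begin{proof}
Expand $vD$ in a basis of $U$. The function becomes a combination, with smooth coefficients, of the sums $\sum_v\sgn(v)u(v)e^{v\sigma-\sigma}$, where $u$ is a matrix coefficient of $U\otimes\psi$. As an affine transformation fixing $\sigma$, the element $v^{-1}$ is translation by $v\sigma-\sigma$ followed by its linear part. So such a sum is $\bar a$ for $a=\sum_vu(v)v^{-1}$. By Frobenius reciprocity, $a$ lies in the sum of the blocks of the $E_1$. The mirror image of \eqref{eq:block} gives $\bar a\in\I_Z$.
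\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $Z=\overline{d(\orb')}$. Apply Lemma~\ref{lem:ideal} with $\sigma$ and $D$ as in Section~\ref{sect:constr}, with $\Gamma=W_{(\sigma)}$, and with $\psi=1$ and $x_0=0$. Then $U=j_{W_0}^{W_{(\sigma)}}\sgn$, and $\dS(\sigma,U)=d(\orb')$ by definition. The function $\Theta$ is a linear combination of $W$-translates of the function in the lemma, so $\Theta\in\J_Z$. Since $\hW\subset W\ltimes\Z\Phi^\vee$, also $\Theta\circ g\in\J_Z$ for all $g\in\hW$.

Let $\bx=(x,E)$, and take $g$, $E'$ and $R$ from Proposition~\ref{prop:jet}. By the definition of truncated induction, $R$ lies in the lowest-degree copy of $j_{W_{(x)}}^{W_x}E'$. Lemma~\ref{lem:jets} therefore forces $\orbit(x,E')\subset Z$. By \eqref{eq:mono}, $\orbit(x,E)\le\orbit(x,E')$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dual} and Corollary~\ref{cor:formal}.

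\subsection{Ramified characters}

Let $\chi\in V^*$. Let $\hW_\chi$ be the group generated by the reflections in the hyperplanes $\alpha(x)=k$, for those $\alpha\in\Phi$ and $k\in\Z$ with
\begin{equation}\label{eq:walls}
\alpha^\vee(\chi)+kQ(\alpha^\vee)/n\in\Z .
\end{equation}
The roots that occur are those of $\Phi_\chi$. The stabilizer $W_{x,\chi}$ of $x$ in $\hW_\chi$ has roots $\{\alpha\in\Phi_x\mid\alpha^\vee(\chi+\beta x)\in\Z\}$. It is thus also the stabilizer of $\chi+\beta x$ in $W_x\ltimes\Z\Phi_x$.

Choose $x_0\in V$ and put $\chi_0=\chi+\beta x_0$, in such a way that
\begin{equation}\label{eq:x0}
\alpha(x_0)\in\Z\quad\text{and}\quad\alpha^\vee(\chi_0)\in\Z\qquad\text{for all }\alpha\in\Phi_\chi .
\end{equation}
This is possible because it suffices to treat a base of $\Phi_\chi$, and $m_\alpha$ is a unit modulo $n_\alpha$. With the origin moved to $x_0$, the group $\hW_\chi$ is the group ``$\hW$'' for the root system $\Phi_\chi$. Its cells correspond to orbits in $\g^\sharp_\chi$.

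\begin{prop}\label{prop:ram}
Let $e\in\g^\sharp_\chi$ be nilpotent, and put $\orb'=G^\sharp\cdot e$. Let $E$ be an irreducible representation of $W_{x,\chi}$ such that $e$ lies in the closure of the orbit $j_{W_{x,\chi}}^{W_\chi}E^\dagger$. Then
\[
G\cdot j_{W_{x,\chi}}^{W_x}E_\spc\le d(\orb').
\]
\end{prop}

\begin{proof}
Put $Z=\overline{d(\orb')}$. Form $\sigma$, $D$ and $\Theta$ as in Section~\ref{sect:constr}, but for the root system $\Phi_\chi$ and the orbit of $e$ in $\g^\sharp_\chi$. Since $\hW_\chi\subset W\ltimes\Z\Phi^\vee$, it suffices to show that $\eta\mapsto\Theta(\eta-x_0)$ lies in $\J_Z$. Indeed, we can then conclude as in Section~\ref{ss:ineq}, using Proposition~\ref{prop:jet} for $\Phi_\chi$, and Lemma~\ref{lem:jets} and \eqref{eq:mono} for $\Phi$.

Let $W'$ be the Weyl group of $\Phi'=\Phi_\chi\cap\Phi_\sigma$. Inside $W$, put $\Gamma=W'\cap W_{(\sigma)}$, and for $v\in\Gamma$ put
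\[
\psi(v)=e^{-2\pi i\langle x_0,\,v\sigma-\sigma\rangle}.
\]
We have $v\sigma-\sigma\in\Z\Phi$ and $vx_0-x_0\in\Z\Phi^\vee$, so $\psi$ is a character. We also have $v\sigma-\sigma\in\frac1N\Z\Phi'$, so $\psi^N=1$ by \eqref{eq:x0}. The function $\Theta(\eta-x_0)$ is a linear combination of $\hW_\chi$-translates of the function in Lemma~\ref{lem:ideal}. So we must show that $\dS(\sigma,E_1)\le d(\orb')$ for each constituent $E_1$ of $\Ind_\Gamma^{W_{(\sigma)}}(U\otimes\psi)$. By the mirror image of Corollary~\ref{cor:formal}, we have $\dS(\sigma,E_1)\le d(\orbit(\sigma,E_1))$. As $d$ reverses the order, it is enough to prove that
\begin{equation}\label{eq:goal}
\orbit(\sigma,E_1)\ge\orb' .
\end{equation}

To do so, we work in the Lie algebra $\g^\sharp_\sigma$, which contains $e$, with its affine Weyl group acting on $V$. Put $y=\beta^\sharp\sigma$. By \eqref{eq:beta}, $\alpha(y)\in\Z$ for $\alpha\in\Phi_\sigma$, and the stabilizer of $y$ has linear part $W_{(\sigma)}$. Consider the module $M(\chi,e)$ for $\g^\sharp_\sigma$. It is induced from the subalgebra with roots $\Phi'$. In that subalgebra $e$ is even, so its Springer representation is spanned by $W'D$ and contains $U$. By Mackey's formula, the restriction of $\sgn\otimes M(\chi,e)$ to the stabilizer of $y$ contains
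\[
\Ind_\Gamma^{W_{(\sigma)}}(U\otimes\psi'),\qquad \psi'(v)=e^{-2\pi i\langle vy-y,\,\chi\rangle}.
\]
Now $\langle vy-y,\chi_0\rangle=\langle y,v^{-1}\chi_0-\chi_0\rangle$ is an integer, because $v^{-1}\chi_0-\chi_0\in\Z\Phi'$ by \eqref{eq:x0}. Substituting $\chi=\chi_0-\beta x_0$ and $\beta y=c\sigma$, we get
\[
\psi'=\psi^{-c}=\psi^{-1}.
\]
Both $U$ and $E_1$ are defined over $\mathbb R$. Hence $E_1\otimes\sgn$ occurs in $M(\chi,e)$ at the point $y$. By Lemma~\ref{lem:std}, $e$ lies in the closure of the orbit $j_{W_{(\sigma)}}^{W_\sigma}(E_1)_\spc$ of $\g^\sharp_\sigma$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The upper bound}\label{ss:wf}

Let $I$ be an Iwahori subgroup of $\mathbf G(\mathfrak o)$, and let $I^+$ be its pro-$p$ radical. Let $\pi$ be genuine and irreducible, with $\pi^{I^+}\ne0$. Then some character of $I/I^+$ has a nonzero eigenspace $\pi^\chi$. We identify $\Fq^\times$ with a subgroup of $\mathbb Q/\Z$, compatibly with the tame symbol, and represent the character on the coroots by an element $\chi\in V^*$. Condition \eqref{eq:walls} then says that the character is trivial on the torus of the canonically lifted rank-one subgroup attached to the wall $\alpha=k$.

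The Hecke algebra acting on $\pi^\chi$ is a twisted crossed product of the Iwahori--Hecke algebra $\mathcal H_\chi$ of $\hW_\chi$, with parameter $q$, by a group acting through diagram automorphisms. For covers, see \cite{Sa,GGK}; the structure is the same as in \cite{Mo,Ro}. Thus $\pi^\chi$ is a semisimple $\mathcal H_\chi$-module, and its simple summands are conjugate under that group. The Kazhdan--Lusztig parameter \cite{KL,Re} of a summand includes a nilpotent element $e\in\g^\sharp_\chi$, normalized to be regular for the Steinberg module. As in the linear case \cite{Re}, the nilpotent part of the parameter of $\pi$ is
\[
\orb_\pi=G^\sharp\cdot e .
\]

Let $x$ lie in the closed fundamental alcove of $\hW_\chi$. We say that a representation $E$ of $W_{x,\chi}$ \emph{occurs in $\pi$} if its deformation occurs in the restriction of $\pi^\chi$ to the Hecke algebra of $W_{x,\chi}$. We extend this notion to all $x\in V$ by conjugation under $\hW_\chi$. The following combination of known results is the starting point of \cite{KOW,GW} for unramified $\chi$.

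\begin{prop}\label{prop:wf}
The set $\WF(\AZ(\pi))$ consists of the maximal elements among the orbits $G\cdot j_{W_{x,\chi}}^{W_x}E_\spc$, where $x\in V$ and $E$ occurs in $\pi$.
\end{prop}

\begin{proof}
Let $\pi'$ be a genuine representation of depth zero. For each $x$, consider the representation of the covered reductive quotient $\overline L_x$ on the vectors fixed by the pro-$p$ radical of the parahoric subgroup at $x$. Then $\WF(\pi')$ consists of the maximal saturations of the Kawanaka wavefront orbits of these representations. This theorem of Barbasch--Moy \cite{BM} and Okada \cite{Ok} is extended to covers in \cite{KOW}. The group $\overline L_x$ comes from a central extension of the reductive quotient by $\mathbb G_m$ \cite[\S12]{BD}, so Lusztig's theory applies to it.

For $\pi$, every constituent lies in a principal series of $\overline L_x$ attached to a conjugate of $\chi$ under the extended affine Weyl group. As $x$ ranges over the whole apartment, we may assume that this conjugate is $\chi$. Crossing a wall that does not satisfy \eqref{eq:walls} identifies the $\chi$-eigenspaces for the two adjacent Iwahori subgroups, compatibly with their Hecke algebras. So the constituents in question lie over exactly the representations $E$ that occur in $\pi$. A constituent lying over $E$ has wavefront orbit $j_{W_{x,\chi}}^{W_x}E^\dagger$ \cite[\S\S10--11]{L-supp}. Passing to $\AZ(\pi)$ replaces $E$ by $E\otimes\sgn$.
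\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $E$ occurs in a simple summand of $\pi^\chi$ with nilpotent parameter $e$. On that summand, the Kazhdan--Lusztig basis element indexed by $z$ acts by zero unless $e\in\overline{\orb_z}$ \cite{L-cells}. By \eqref{eq:cell} for $\hW_\chi$, the element $e$ lies in the closure of $j_{W_{x,\chi}}^{W_\chi}E^\dagger$. Now apply Propositions~\ref{prop:ram} and~\ref{prop:wf}.
\end{proof}

\subsection{Attainment of the bound}

An unramified tempered parameter gives an element $\tau\in V^*$, which is a logarithm of Frobenius modulo the center, and a nilpotent $e\in\g^\sharp_\tau$. After conjugating, we may assume that $e$ is distinguished in a Levi subalgebra $\fl$ of $\g^\sharp_\tau$ containing the Cartan subalgebra. Let $\fm$ be the smallest Levi subalgebra of $\g^\sharp$ containing $\fl$. Then $\fl=\fm\cap\g^\sharp_\tau$.

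\begin{defn}\label{def:exc}
The parameter is \emph{exceptional} if $\fm$ has a factor $E_7$ in which $e$ has type $A_4+A_1$, or a factor $E_8$ in which $e$ has type $E_6(a_1)+A_1$ or $D_7(a_2)$.
\end{defn}

Lemma~\ref{lem:even} below shows that in all other cases $e$ is even in $\fm$. If $\tau=0$, then $\fl=\fm$ and the parameter is never exceptional.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\orb'=G^\sharp\cdot e$. The Iwahori-spherical members of the packet are the summands of the tempered standard module. Its restrictions to finite Hecke subalgebras are deformations of those of $M(\tau,e)$ \cite{KL,Re}. By part (a) and Proposition~\ref{prop:wf}, it suffices to find a label $(x,E_1)$ that occurs in $M(\tau,e)$ and has $\orbit(x,E_1)=d(\orb')$.

Let $\sigma=h'/2$, where $h'$ is a neutral element for $e$ in $\fl$. Let $\Phi_\fm\subset\Phi$ and $W_\fm$ be the subsystem and the Weyl group corresponding to $\fm$. Let $W_0$ be the stabilizer of $\sigma$ in $W_\fm$, and let $b$ be the number of reflections in $W_0$. Since $e$ is even in $\fm$, the roots in $\Phi_\fm$ are integral on $\beta^\sharp\sigma$. Since $\Phi_\fm$ is a Levi subsystem, we can choose $x\in V$ with $\Phi_x=\Phi$ and $\alpha(x)=\alpha(\beta^\sharp\sigma)$ for all $\alpha\in\Phi_\fm$. Then
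\[
W''=W_{(x)}\cap W_\fm=W_{(\sigma)}\cap W_\fm
\]
is a parabolic subgroup of $W_{(x)}$, and it contains $W_0$, which acts linearly.

Let $M_\fm$ be the module $M(\tau,e)$ formed for $\fm$. As $e$ is even in $\fl$, its Springer representation there contains the sign character of the reflection subgroup $W_0\cap W_\fl$. By Mackey's formula, $M_\fm$ has a nonzero $W_0$-fixed vector. So at the point $x$ it contains an irreducible representation $E$ of $W''$ with $E^{W_0}\ne0$.

Then $E\otimes\sgn$ occurs in $\Ind_{W_0}^{W''}\sgn$. Its $a$-value is therefore at least $b$, with equality only if it lies in the family of $E_0=j_{W_0}^{W''}\sgn$ \cite[Ch.~4]{L-book}. This $a$-value is the dimension of the Springer fiber of the orbit $j_{W''}^{W_\fm}E^\dagger$ in $\fm$. By Lemma~\ref{lem:std}, that dimension is at most the dimension of the Springer fiber of $e$ in $\fm$, which is $b$. Hence $E_\spc=E_0^\dagger$.

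By the induction theorem for Springer representations \cite{L-ind}, $M(\tau,e)$ is induced from $M_\fm$. So it contains $\Ind_{W''}^{W_{(x)}}E$ at the point $x$. This has a constituent $E_1$ in the family of $j_{W''}^{W_{(x)}}E_\spc$ \cite[Ch.~4]{L-book}. Since $W_x=W$,
\[
\orbit(x,E_1)=j_{W_\fm}^W\bigl(j_{W''}^{W_\fm}E_0^\dagger\bigr).
\]
The inner term is the covering dual of the orbit of $e$ in $\fm$, and $j_{W_\fm}^W$ is Lusztig--Spaltenstein induction. Covering duality takes saturation to induction \cite[Theorem 1.1(ii)]{GLLS}, so $\orbit(x,E_1)=d(\orb')$.
\end{proof}

\section{Explicit calculations and the exceptional groups}\label{sect:explicit}

\begin{lem}\label{lem:even}
If the parameter is not exceptional, then $e$ is even in $\fm$.
\end{lem}

\begin{proof}
We may treat the simple factors of $\fm$ one at a time. In each, $e$ is distinguished in a pseudo-Levi subalgebra $\fl$ of full semisimple rank. In type $A$ we have $\fl=\fm$, and $e$ is regular. If $\fm$ is orthogonal (resp.\ symplectic), then $\fl$ is a sum of at most two orthogonal (resp.\ symplectic) algebras. All Jordan blocks of $e$ then have odd (resp.\ even) size, so $e$ is even.

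In the exceptional types, the possibilities are listed in \cite{S-BC}. Either $e$ is distinguished in $\fm$, hence even, or it appears in the following table, where it is regular in $\fl$ unless otherwise indicated.
\[
\begin{array}{lllc}
\fm&\fl&e\text{ in }\fm&\text{even}\\\hline
E_6&3A_2&D_4(a_1)&\text{yes}\\
E_7&A_7&E_6(a_1)&\text{yes}\\
E_7&2A_3+A_1&A_4+A_1&\text{no}\\
E_8&E_7(a_3)+A_1&D_7(a_1)&\text{yes}\\
E_8&E_7(a_4)+A_1&D_5+A_2&\text{yes}\\
E_8&A_7+A_1&E_6(a_1)+A_1&\text{no}\\
E_8&D_5+A_3&D_7(a_2)&\text{no}
\end{array}
\]
The three orbits that are not even are those of Definition~\ref{def:exc}.
\end{proof}

\begin{exam}
In type $A$, with all $n_\alpha=n$, the formula of \cite{GLLS} reads $d(\lambda)=\sum_i[n^{a_i},r_i]$, where $\lambda_i=na_i+r_i$ and $0\le r_i<n$. Theorem~\ref{thm:dual} says that the condition $\mu\le d(\lambda)$ is symmetric in $\lambda$ and $\mu$. By the Gale--Ryser theorem with bounded entries, this condition is equivalent to the existence of a matrix with entries in $\{0,\dots,n\}$, row sums $\lambda$, and column sums $\mu$. The symmetry is transposition of the matrix.
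\end{exam}

\begin{exam}
Let $\overline G$ be the metaplectic double cover of $Sp_{2r}$, with $r\ge3$, so that $\g^\sharp=\mathfrak{sp}_{2r}$. In the usual coordinates, take $\chi=(\frac12,0,\dots,0)$. Then $\g^\sharp_\chi=\mathfrak{sp}_2\times\mathfrak{sp}_{2r-2}$. Let $\pi$ lie over the Steinberg module of $\mathcal H_\chi$. Then $\orb_\pi=[2r-2,2]$, and $d(\orb_\pi)=[2^3,1^{2r-6}]$, whose Springer fiber has dimension $r^2-3r+3$.

The point $x=0$ has $W_{x,\chi}$ of type $C_{r-1}$, and contributes only $[2^2,1^{2r-4}]$. The point $x=(\frac12,\dots,\frac12)$ has $W_x=W$ and $W_{x,\chi}$ of type $C_1\times D_{r-1}$. This group has $r^2-3r+3$ reflections, so the orbit contributed by $x$ has the same dimension as $d(\orb_\pi)$. By Theorem~\ref{thm:main}(a),
\[
\WF(\AZ(\pi))=\{[2^3,1^{2r-6}]\}.
\]
Thus the bound is attained for this ramified parameter as well.
\end{exam}

\section{Further comments}\label{sect:comments}

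\subsection{The remaining cases of equality}

The proof of Theorem~\ref{thm:main}(b) uses evenness to produce a hyperspecial point $x$ from the neutral element of $e$. For the three exceptional families it gives no such point. The table of Section~\ref{sect:explicit} reduces the Iwahori-spherical question to one induced module for each family. For ramified parameters, the example above suggests that equality often holds, but we have no general argument.

\subsection{Other representations of depth zero}

Proposition~\ref{prop:ram} involves only a point of the apartment, a semisimple parameter, and a family. Every irreducible genuine representation of a group $\overline L_x$ has such data over the algebraic closure of $\Fq$, whether or not it is in the principal series. So part (i) of the conjecture would follow in depth zero from one property of a Langlands correspondence for covers: the Sommers dual of each $K$-type of $\pi$ should dominate the monodromy of the parameter of $\pi$, inside the centralizer of inertia. We used exactly this property in Section~\ref{ss:wf}, where it comes from the theory of cells. Outside the principal series it remains to be established, along with the correspondence itself.

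\end{document}
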